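\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\SS{\mathfrak{S}}
\def\ii{\mathbf{i}}
\def\a{\alpha}
\def\l{\lambda}
\def\g{\gamma}
\def\G{\Gamma}
\def\ep{\varepsilon}
\DeclareMathOperator{\wt}{wt}

\title{Rigidity of geometric mitosis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all balanced parapolytopes on which Kiritchenko's geometric mitosis computes Demazure characters along all reduced words.
They are singled out by linear identities, which replace the hypotheses previously imposed at every step of the algorithm.
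For a given strictly dominant weight, there are $2^{n-1}$ such polytopes in type $A_n$, two in each of the types $B_n$, $C_n$, $G_2$, six in type $D_n$, and none in types $E_6$, $E_7$, $E_8$, $F_4$.
\end{abstract}
\maketitle

\section{Introduction}
Demazure characters of $GL_n$ are exponential sums over unions of faces of Gelfand--Zetlin polytopes \cite{KST}, and the faces are generated by the mitosis of Knutson and Miller \cite{KnM}.
To extend this picture to a connected reductive group $G$, Kiritchenko \cite{K} introduced {\em geometric mitosis}.
It acts on faces of a {\em $\l$-balanced parapolytope}
$$P\subset\R^d=\R^{d_1}\oplus\ldots\oplus\R^{d_r},\qquad d=\dim G/B.$$
The sections of $P$ parallel to $\R^{d_i}$ are parallelepipeds $\prod_a[\mu^i_a,\nu^i_a]$, and there is one operation $M_i$ for every simple root.
The main result of \cite{K} (Theorem 3.4 and Corollary 3.6) states that, for admissible $P$, the faces $M_{j_\ell}\ldots M_{j_1}(0)$ yield a Demazure character provided that all intermediate collections of faces satisfy two conditions.
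Condition (3) concerns the faces with empty mitosis, and condition (4) says that $M_i$ preserves the projection along $\R^{d_i}$.
The word $(j_1,\ldots,j_\ell)$ is taken inside a fixed reduced word for the longest element $w_0$.
The conditions are verified in \cite{K} for Gelfand--Zetlin polytopes and for one polytope of $Sp_4$.

Later work deals with particular families of polytopes.
Fujita \cite{F19} proved that a Nakashima--Zelevinsky polytope that happens to be a parapolytope is produced by the divided difference operators of \cite{K2}, and gave examples in the classical types and in $G_2$.
Fujita \cite{F22} and Fujita--Nishiyama \cite{FNi} related Demazure crystals to combinatorial mitosis on Gelfand--Zetlin polytopes of types $A$ and $C$ (see also \cite{K3,KP}).

In this paper, we treat arbitrary balanced parapolytopes and replace conditions (3) and (4) by a condition that is necessary and sufficient.
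Mitosis computes Demazure characters along all reduced words, for $P$ and its dilates, if and only if
$$\mu^i_a+\nu^i_{a+1}=L^i_a,$$
where $L^i_a$ are explicit affine functions attached to a reduced word for $w_0$.
We then find all solutions.
They are the Nakashima--Zelevinsky polytopes of the words adapted to certain orientations of the Dynkin diagram, and their number is as follows.
$$
\begin{array}{|c|c|c|c|c|}
\hline
A_n & B_n,\ C_n\ (n\ge2) & D_n\ (n\ge4) & G_2 & E_6,\ E_7,\ E_8,\ F_4\\
\hline
2^{n-1} & 2 & 6 & 2 & 0\\
\hline
\end{array}
$$
In particular, the algorithm works for all Weyl group elements and all reduced words on the polytopes for $Sp_{2n}$ proposed in \cite[Section 5.3]{K}, while in types $E$ and $F$ no choice of parapolytope achieves this.
We also determine all reduced words that satisfy the hypothesis of Fujita's theorem for a strictly dominant weight.

In Section \ref{s.para}, we introduce interlaced parapolytopes and compare them with crystals.
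In Section \ref{s.main}, we state the classification (Theorem \ref{t.main}) and prove that interlacing is sufficient.
In Section \ref{s.rigid}, we prove that it is necessary by reconstructing $P$ one coordinate at a time.
In Section \ref{s.comb}, we use the action of the Weyl group on facets to decide which words occur, and discuss what remains open.

\section{Mitosis on interlaced polytopes}\label{s.para}
Let $\a_1,\ldots,\a_r$ be the simple roots of $G$, and $W$ the Weyl group.
Put $c_{ij}=(\a_j,\a_i^\vee)$, and let $m_{ij}$ be the order of $s_is_j$.
The indices $1,\ldots,r$ are called {\em colors}.
We fix a strictly dominant weight $\l$ and put $\l_i=(\l,\a_i^\vee)$.
(If $\l_i=0$, then already $M_i(0)$ is empty.)
We count weights from the highest one, whereas \cite{K} counts them from the lowest one.
The two conventions are exchanged by passing to the dual representation.

\subsection{Mitosis on parapolytopes}
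A {\em box} is a parallelepiped $\Pi=\prod_{a=1}^n[\mu_a,\nu_a]$.
Its $a$-th side is {\em degenerate} if $\mu_a=\nu_a$.
We encode a face $E$ of $\Pi$ by a {\em pattern} with one letter for every nondegenerate side: $\mu$ if $x_a=\mu_a$ on $E$, $\nu$ if $x_a=\nu_a$, and $*$ otherwise.
For a block of consecutive nondegenerate sides, the edges $\mu\ldots\mu*\nu\ldots\nu$ form the {\em broken line} of the block.
The {\em tail} of $E$ is the maximal terminal segment of its pattern that consists of letters $\mu$.
The set $M(E)$ consists of the faces obtained by replacing the tail with an edge of its broken line.
It is empty if the tail is empty.

Let $x^i_1,\ldots,x^i_{d_i}$ be the coordinates on the summand $\R^{d_i}$ (they have color $i$), and $\pi_i$ the projection along $\R^{d_i}$.
A convex polytope $P$ is a {\em parapolytope} if
$$\Pi^i(x):=P\cap(x+\R^{d_i})$$
is a box for all $i$ and all $x\in P$.
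The ends $\mu^i_a$ and $\nu^i_a$ of its sides are, respectively, convex and concave functions of $\pi_i(x)$.
We drop the color from the notation when it is clear.

A nonnegative concave function on a face $\G$ vanishes either identically or nowhere on the relative interior $\G^\circ$.
Hence, the pattern of $\G\cap\Pi^i(x)$ is the same for all $x\in\G^\circ$.
For a face $E$ of a box, let $\widehat E$ be the face of $P$ whose relative interior contains $E^\circ$.

\begin{defin}[\cite{K}]
Put $M_i(\G)=\{\widehat E\mid E\in M(\G\cap\Pi^i(x))\}$, where $x\in\G^\circ$.
We say that $M_i$ is {\em defined} on $\G$ if this set does not depend on $x$.
\end{defin}
In this case, $\pi_i(\G')\supset\pi_i(\G)$, and so $\dim\G'>\dim\G$, for every $\G'\in M_i(\G)$.

Put $p(x)=\sum x^i_a\a_i$ and $\wt(x)=\l-p(x)$.
\begin{defin}
A parapolytope is {\em $\l$-balanced} if it lies in the positive octant, contains $0$, and for all $i$
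$$\sum_a(\mu^i_a+\nu^i_a)=\l_i-\sum_{j\ne i}\sum_a c_{ij}x^j_a.$$
\end{defin}

An affine function is {\em sparse} if it involves at most one coordinate of each color.
We identify a facet of a full-dimensional polytope with the affine function (up to a positive factor) that vanishes on it and is nonnegative on the polytope.
By looking at the sections through an interior point of a facet, we see that a full-dimensional polytope is a parapolytope if and only if its facets are sparse.

\subsection{Interlacing}
Given a word $(i_1,\ldots,i_k)$, put $w_t=s_{i_t}\cdots s_{i_1}$ and $\beta_t=w_{t-1}^{-1}\a_{i_t}$.
Thus letters are listed in the order in which they act.
Label the coordinates on $\R^k$ by $y_t=x^i_a$ if $t$ is the position of the $a$-th letter $i$.
Suppose that $i$ occurs $n$ times.
For $0\le a\le n$ put
$$L^i_a=\delta_{a0}\l_i-\sum_t c_{i,i_t}y_t,\qquad b^i_a=x^i_a+x^i_{a+1}-L^i_a.$$
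Here $t$ runs over the positions strictly between the $a$-th and the $(a+1)$-th letters $i$ (before the first one if $a=0$, after the last one if $a=n$).
We set $x_0=x_{n+1}=\mu_0=\nu_{n+1}=0$.

\begin{defin}
A parapolytope in $\R^k$ is {\em interlaced} with respect to the word if for every color
\begin{equation}\label{e.int}
\mu_a+\nu_{a+1}=L_a,\quad\mbox{that is,}\quad b_a=(x_a-\mu_a)-(\nu_{a+1}-x_{a+1})
\end{equation}
for all $0\le a<n$.
\end{defin}
For an interlaced polytope, the balancing identity is the same as \eqref{e.int} for $a=n$.

Let $\phi$ be sparse, and $0<a<n$.
If $\phi$ has a coefficient $\kappa>0$ at $x^i_a$, its {\em forward $i$-move} is $\phi-\kappa b^i_a$.
If it has a coefficient $-\kappa<0$ at $x^i_{a+1}$, its {\em backward $i$-move} is $\phi+\kappa b^i_a$.
These are the operators $S_k$ of \cite{NZ}.
The following two statements are immediate from \eqref{e.int}.

\begin{itemize}
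\item[(F1)] In a full-dimensional interlaced polytope, moves take facets to facets, and the only facet with a negative coefficient at $x^i_1$ is $-b^i_0$.
If the polytope is balanced, the only facet with a positive coefficient at $x^i_n$ is $b^i_n$.
\item[(F2)] Let a polytope be given by a system of sparse inequalities that is closed under moves and includes $-b^i_0\ge0$ for all colors in the word.
If no other member of the system has a negative coefficient at some $x^i_1$, then the polytope is interlaced.
\end{itemize}

\begin{lem}\label{l.faces}
Let $P$ be full-dimensional, interlaced and balanced.
Then $M_i$ is defined on every face $\G$, and every $\G'\in M_i(\G)$ satisfies $\pi_i(\G')=\pi_i(\G)$ and $\dim\G'=\dim\G+1$.
\end{lem}
\begin{proof}
Let $E$ be a face of the box over $c\in\pi_i(P)$.
Let $J(E)$ be the set of $a$, $0<a<n$, such that $x_a=\mu_a$ or $x_{a+1}=\nu_{a+1}$ on $E$.
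The face $\widehat E$ is the intersection of the facets that contain $E$.
By \eqref{e.int}, $\mu_a$ and $\nu_{a+1}$ have the same domains of linearity, while $\nu_1$ and $\mu_n$ are affine.
Hence, $c'\in\pi_i(P)$ lies in $\pi_i(\widehat E)$ if and only if the following holds.
The facets without color $i$ that vanish at $c$ vanish at $c'$.
For $a\in J(E)$, the closed domains of linearity of $\mu_a$ that contain $c$ contain $c'$.
The sides degenerate at $c$ are degenerate at $c'$.
Moreover, the fiber of $\widehat E$ over $c'$ is given by the same equations $x_a=\mu_a$, $x_a=\nu_a$ as $E$.
It remains to note that $J(E')=J(E)$ for $E'\in M(E)$.
\end{proof}

\subsection{Nakashima--Zelevinsky polytopes}
Let $\ii=(i_1,\ldots,i_d)$ be a reduced word for $w_0$.
We use three known facts.

\begin{itemize}
\item[(N1)] There is a rational polytope $\Delta_\ii=\Delta_\ii(\l)\subset\R^d_{\ge0}$ such that $m\Delta_\ii\cap\Z^d$ is the crystal $\B(m\l)$ for all $m\ge1$, and a point $x$ has weight $m\l-p(x)$.
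For a color $i$ put $\ep_a=b_a+\ldots+b_n$, where $0\le a\le n+1$ and $\l$ is replaced by $m\l$.
Let $a^-$ and $a^+$ be the least and the greatest $a$ for which $\ep_a(x)$ is maximal.
Then $\tilde f_i$ adds $1$ to $x_{a^-}$ (and kills $x$ if $a^-=0$), while $\tilde e_i$ subtracts $1$ from $x_{a^+}$ (and kills $x$ if $a^+=n+1$).
See \cite[Theorem 3.2]{N99}, \cite[Corollaries 2.18, 2.20, 4.3]{FN}, or \cite[Section 3]{F19}, where words are written in the opposite order.

\item[(N2)] The Demazure crystal $\B_w(m\l)\subset\B(m\l)$ has the Demazure character $\chi_w(m\l)$ and is stable under all $\tilde e_i$.
If $s_iw>w$, then $\B_{s_iw}(m\l)$ is the union of the $i$-strings that meet $\B_w(m\l)$ \cite[Proposition 3.2.3]{Kas}.
The crystal $\B_{w_k}(m\l)$ consists of the lattice points of $m\Delta_k$, where $\Delta_k:=\Delta_\ii\cap\R^k$ \cite{N02}.
In particular, $\dim\Delta_k=k$.

\item[(N3)] Suppose that adjacent colors $i$ and $j$ alternate in $\ii$, and let $z_1,z_2,\ldots$ be their coordinates.
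By (N1), the points of $\Delta_\ii$ supported on these coordinates form the analogous polytope for the Levi subgroup of rank two.
Its cone at $0$ is the string cone \cite[Section 2]{L}
$$K=\{z_1\ge0,\quad 0\le z_s\le\kappa_sz_{s-1}\ \mbox{ for }3\le s\le m_{ij}\}\subset\R^{m_{ij}},$$
where $(\kappa_3,\kappa_4,\ldots)$ is one of $(1)$, $(2,\frac12)$, $(1,1)$, $(3,\frac23,\frac32,\frac13)$, $(1,2,\frac12,1)$.
\end{itemize}

Note that if $x^i_a=y_t$, then $\ep_a=y_t+\sum_{s>t}c_{i,i_s}y_s$.
Also, $\ep_0=-(\wt,\a_i^\vee)$.

\begin{remark}\label{r.tensor}
On a lattice box that satisfies \eqref{e.int} for all $0\le a\le n$, we have
$$\ep_a=x_a-\mu_a+\sum_{c>a}(2x_c-\mu_c-\nu_c).$$
So (N1) is the tensor product rule for the sides, regarded as $\mathfrak{sl}_2$-crystals (cf. \cite[Section 5]{F19}).
Thus the lattice points of the box form a union of $i$-strings.
The same is true for a product of broken lines of blocks, since a broken line is the Cartan component of its block.
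At the highest element of a string, the last nondegenerate coordinate is equal to its lower bound.
\end{remark}

Let $v_w\in\B(\l)$ be the point of weight $w\l$.
A set $A$ of positions is {\em initial} if its subword is reduced and, together with any position, it contains all earlier positions of the same color.
The next lemma is a variant of \cite[Theorem 4.1]{N02}.

\begin{lem}\label{l.vertex}
Let $A$ be initial with last position $t$, let $u\in W$ be the element given by its subword, and $u'=s_{i_t}u$.
Then $v_u$ is obtained from $v_{u'}$ by increasing $y_t$ from $0$ to $(u'\l,\a_{i_t}^\vee)$.
We have $b^j_a(v_u)=0$ whenever the position of $x^j_{a+1}$ lies in $A$.
If $s_ju<u$, then $\tilde e_j$ decreases the coordinate of $v_u$ at the last position of color $j$ in $A$.
\end{lem}
\begin{proof}
Let $y_t=x^i_a$ and $N=(u'\l,\a_i^\vee)$.
By induction, at $v_{u'}$ we have $\ep_0=\ldots=\ep_{a-1}=-N$, and $\ep_c=0$ for $c\ge a$.
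So $\tilde f_i$ acts $N$ times on $x_a$, after which $b_{a-1}=0$.
The other functions $b^j_c$ in question do not involve $y_t$.
If $s_ju<u$ and $A$ has $c$ positions of color $j$, then for this color $\ep_0=\ldots=\ep_c>0$ at $v_u$, and the later $\ep$'s are nonpositive.
\end{proof}

The first part of the following lemma is a one-step form of \cite[Theorem 1]{F19}.

\begin{lem}\label{l.extend}
Suppose that $\Delta_k$ is interlaced, and that $i=i_{k+1}$ occurs $n$ times in $(i_1,\ldots,i_k)$.
Then
\begin{equation}\label{e.extend}
\Delta_{k+1}=\{(y,y_{k+1})\mid y\in\Delta_k,\ 0\le y_{k+1}\le L^i_n(y)-\mu^i_n(y)\}.
\end{equation}
If $\Delta_{k+1}$ is a parapolytope, then it is interlaced.
\end{lem}
\begin{proof}
After a dilation, every rational $i$-box of $\Delta_k$ contains a point killed by $\tilde e_i$.
There $\ep_n\le0$, so $\mu_n\le L_n$.
The $i$-boxes of the right hand side of \eqref{e.extend} satisfy \eqref{e.int} for all $a$, if we regard the later coordinates of color $i$ as sides $[0,0]$.
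By Remark \ref{r.tensor}, the lattice points of its $m$-th dilate form the union of the $i$-strings that meet $m\Delta_k$.
Now (N2) gives \eqref{e.extend}.

Thus $\Delta_{k+1}$ is given by the facets of $\Delta_k$, by $y_{k+1}\ge0$, and by new inequalities $\psi\ge0$.
The latter are the forward $i$-moves of the facets $\phi$ of $\Delta_k$ with a positive coefficient at $x^i_n$ (if $n=0$, there is only $\psi=-b^i_0$).
All $\psi$ are facets of $\Delta_{k+1}$, so they are sparse.
It remains to check the hypotheses of (F2) for $\psi$ and a color $j\ne i$.
If $n=0$, then $\psi$ can involve only the last coordinate of color $j$, with a positive coefficient, and there is nothing to check.
Let $n\ge1$.

Suppose first that $b^i_n$ does not involve color $j$.
Then $\phi$ and $\psi$ have the same term of color $j$, and the functions $b^j_a$, except possibly the last one, do not involve $x^i_n$.
In particular, $\phi$ has no negative coefficient at $x^j_1$, by (F1).
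If $\phi$ has a $j$-move $\phi'$, then $\phi'$ is a facet of $\Delta_k$ with the same coefficient at $x^i_n$.
The $j$-move of $\psi$ is the $i$-move of $\phi'$, so it belongs to our system.

Suppose now that $j$ is adjacent to $i$ and the last coordinate $z$ of color $j$ comes after $x^i_n$.
We show that the term of color $j$ in $\psi$ is a nonnegative multiple of $z$, which finishes the proof.
If $\psi$ has a positive coefficient at $z$, we are done.
Otherwise, $\phi$ has a negative coefficient at $z$.
If the preceding coordinate $z'$ of color $j$ also came after $x^i_n$, then the backward $j$-move of $\phi$ followed by the forward $i$-move would give a facet involving both $z$ and $z'$.
So it remains to exclude the case where $\psi$ has negative coefficients at $z$ and $x^i_{n+1}$, and the list $z_1,\ldots,z_q$ of coordinates of colors $i$, $j$ ends with $x^i_n$, $z$, $x^i_{n+1}$.

Put $\psi_0=\psi$, $\psi_1=\phi$ and $m=m_{ij}$.
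We claim that backward moves of alternating colors give facets $\psi_1,\ldots,\psi_m$ of $\Delta_k$ such that $\psi_s$ involves $z_{q-s-1}$ and $z_{q-s}$, and the colors of $z_{q-s-1},\ldots,z_q$ alternate.
As long as this holds, the two coefficients change like the values of a coweight on $\a_i$, $\a_j$ under $s_i$ and $s_j$.
Initially both are negative.
Hence, they never vanish, and their signs are $(+,-)$ for $0<s<m$ and $(+,+)$ for $s=m$.
Let $s<m$.
If $z_{q-s}$ were the first coordinate of its color, then $\psi_s$ would be a multiple of $-b_0$, and the next pair of values would contain a zero.
So the backward move exists, and it leaves a nonzero coefficient at $z_{q-s-1}$.
By sparseness, no other coordinate of that color enters the move.
This proves the claim.
But the forward move of $\psi_m$ at $z_{q-m}$ is then a facet of $\Delta_k$ that involves both $z_{q-m-1}$ and $z_{q-m+1}$, a contradiction.
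\end{proof}

\section{Geometric mitosis and Demazure characters}\label{s.main}
In this section, we state the main theorem and prove the sufficiency of interlacing.
From now on, $P\subset\R^{d_1}\oplus\ldots\oplus\R^{d_r}$ is a $\l$-balanced parapolytope, where the $d_i$ are arbitrary with sum $d=\ell(w_0)$.
We do not assume that $P$ is rational, or admissible in the sense of \cite{K}.

\begin{defin}
Mitosis {\em computes Demazure characters} on $P$ if for every reduced decomposition $w=s_{j_\ell}\cdots s_{j_1}$ of every $w\in W$ all operations in $M_{j_\ell}\ldots M_{j_1}(0)$ are defined, and the union $\SS$ of the resulting faces satisfies
$$\chi_w(m\l)=\sum_{x\in m\SS\cap\Z^d}e^{m\l-p(x)}\quad\mbox{for all }m\ge1.$$
\end{defin}
It is natural to include all $m$, since the hypotheses of \cite[Corollary 3.6]{K} are invariant under dilations.
As mitosis raises dimension, for $w=w_0$ the union $\SS$ is either empty or equal to $P$.
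So the definition forces $mP$ to yield the Weyl character.

\begin{example}
For any $G$, the weight polytope of a dominant weight, written in the coordinates given by the simple roots, is a balanced parapolytope with one coordinate of each color.
For $SL_4$, take the product of the weight polytopes of $\varpi_2$ and $\varpi_1+\varpi_3$.
It is a full-dimensional admissible $\rho$-balanced parapolytope in $\R^2\oplus\R^2\oplus\R^2$.
It has $6\cdot13=78$ lattice points, while $\dim V_\rho=64$.
Hence, conditions (3) and (4) of \cite{K} cannot simply be deleted.
\end{example}

A word is {\em alternating} if the letters $i$ and $j$ alternate in it for all adjacent $i$, $j$.
An alternating reduced word for $w_0$ orients the Dynkin diagram: $i\to j$ if $i$ comes first.
Every orientation arises in this way \cite[Section 4]{S}.

\begin{defin}
A $W$-orbit of coweights is {\em thin} if none of its elements is positive on two adjacent simple roots.
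A node $i$ is {\em thin} if the orbit $W\varpi_i^\vee$ is thin.
A reduced word for $w_0$ is {\em thin} if it is alternating and all sources and sinks of its orientation are thin.
\end{defin}

\begin{thm}\label{t.main}
For a $\l$-balanced parapolytope $P\subset\R^d$, the following conditions are equivalent.

(a) Mitosis computes Demazure characters on $P$.

(b) For some reduced word $\ii$ for $w_0$, there are faces $F_0=\{0\},F_1,\ldots,F_d$ such that $M_{i_k}(F_{k-1})=\{F_k\}$ and $\pi_{i_k}(F_{k-1})=\pi_{i_k}(F_k)$ for all $k$.

(c) The polytope $P$ is interlaced with respect to some reduced word for $w_0$.

(d) We have $P=\Delta_\ii(\l)$ for a thin word $\ii$.

Under these conditions, the set $M_{j_\ell}\ldots M_{j_1}(0)$ is the same for all reduced decompositions of $w$.
It consists of faces of dimension $\ell(w)$, and their lattice points form the Demazure crystal $\B_w(\l)$.
Finally, $\Delta_\ii(\l)$ is a $\l$-balanced parapolytope for every thin word $\ii$.
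\end{thm}

The theorem follows from Propositions \ref{p.flag}, \ref{p.suff}, \ref{p.rigid} and \ref{p.thin} below.

\begin{cor}\label{c.count}
For a simple group, the number of $\l$-balanced parapolytopes in $\R^d$ on which mitosis computes Demazure characters is given by the table in the Introduction.
They correspond to all orientations in types $A_n$ and $G_2$, and to the orientations in which only leaves are sources or sinks in types $B_n$, $C_n$, $D_n$.
\end{cor}
\begin{proof}
By Remark \ref{r.orient} below, the polytopes in (d) correspond bijectively to the orientations of thin words.
In rank at most two, all nodes are thin.
A minuscule coweight cannot be positive on adjacent roots $\a_i$, $\a_j$, since $\a_i+\a_j$ is a root.
Thinness does not change if we pass to the dual root system.
So all nodes of $A_n$ and all leaves of $B_n$, $C_n$, $D_n$ are thin.
The orbit of any other node of a classical diagram contains a vector $(1,0,-1,\ldots)$ in the standard coordinates, so it is not thin.
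This leaves two orientations of $B_n$ and $C_n$, and $2^3-2$ orientations of $D_n$.
In types $E$ and $F$, the long coroots form the orbit of a leaf.
This orbit contains $\a_i^\vee+\a_j^\vee$ for two adjacent long simple coroots, so it is not thin.
But a leaf is always a source or a sink.
\end{proof}

\begin{cor}\label{c.NZ}
Let $\ii$ be any reduced word for $w_0$.
Then $\Delta_\ii(\l)$ is a parapolytope if and only if $\ii$ is thin.
\end{cor}
\begin{proof}
Suppose that $\Delta_\ii$ is a parapolytope.
It is interlaced by Lemma \ref{l.extend}, and $\mu_n\le L_n$ for every color as in the proof of that lemma.
The value of $(\wt,\a_i^\vee)$ at the center of an $i$-box is $L_n-\mu_n$.
Its average over $\Delta_\ii$ is zero, because Weyl characters are $W$-invariant.
So $\Delta_\ii$ is balanced, and it equals $\Delta_{\ii'}$ for a thin word $\ii'$.
By \eqref{e.int}, the two words have the same functions $L^i_a$.
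Hence, adjacent colors appear in them in the same order, and $\ii$ is thin.
The converse is part of Theorem \ref{t.main}.
\end{proof}

\begin{prop}\label{p.flag}
For a given word $\ii$, conditions (b) and (c) are equivalent, and they imply that $P=\Delta_\ii$.
\end{prop}
\begin{proof}
Assume (c), and put $F_k=P\cap\R^k$.
These faces are interlaced.
Let $y_{k+1}=x^i_a$.
On $F_{k+1}$ we have $L^i_c=0$ for all $c\ge a$.
As all $\mu$ and $\nu$ are nonnegative, \eqref{e.int} shows that $\mu_a=0$ and that the later sides are $[0,0]$.
So $F_{k+1}$ is obtained from $F_k$ as in \eqref{e.extend}, and $F_k=\Delta_k$ by induction.
Since $\dim F_k=k$ for all $k$, the tail of $F_k$ consists of the $a$-th side alone.
This gives (b).

Assume (b).
Every tail consists of one side.
By induction, $F_k$ is the intersection of $P$ with a coordinate subspace of dimension $k$, and it spans this subspace.
The coordinates of each color are added in increasing order, and in $d$ steps all of them are added.
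So $F_k=P\cap\R^k$.
If $F_k=\Delta_k$ is interlaced, then the balancing identity and the equality of projections show that $F_{k+1}$ is given by \eqref{e.extend}.
By Lemma \ref{l.extend}, $F_{k+1}=\Delta_{k+1}$ is interlaced.
\end{proof}

Demazure crystals are known to be unions of faces in string coordinates \cite{MG}.
We need the following refinement.
Its proof uses the geometric lifting and a twisted minor from \cite{BZ}, and the geometric crystal action of \cite{BK} applied to a segment of the word.

\begin{lem}\label{l.concave}
Let $\ii$ be a reduced word for $w_0$, and $w\in W$.
There is a function $h$ on $\R^d$, equal to the minimum of finitely many rational linear functions, with the following properties.

(i) We have $h\ge0$ on $\Delta_\ii$.
The set $\SS_w=\Delta_\ii\cap\{h=0\}$ is a union of $\ell(w)$-dimensional faces containing $0$, and $m\SS_w\cap\Z^d=\B_w(m\l)$.

(ii) Let $1\le a<a'\le d_i$, and let $y$ be a rational point at which $b^i_a=\ldots=b^i_{a'-1}=0$.
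Let $y(\tau)$ be obtained from $y$ by adding $\max(\tau,0)$ to $x^i_a$ and $\min(\tau,0)$ to $x^i_{a'}$.
Then $h(y(\tau))$ is concave in $\tau$.
\end{lem}
\begin{proof}
Choose a reduced word $\ii'$ for $w_0$ whose first $k=\ell(w)$ letters give $w$.
Consider the simply connected group with the transposed Cartan matrix, and its upper unipotent subgroup $U$.
In its $i$-th subgroup $SL_2$, put
$$u_i(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad \bar s_i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad g_i(t)=\begin{pmatrix}t^{-1}&0\\1&t\end{pmatrix}\in U\bar s_iU.$$
Let $g_\ii(t)=g_{i_1}(t_1)\cdots g_{i_d}(t_d)\in U\bar w_0U$.
The equation $g_\ii(t)=g_{\ii'}(t')$ expresses $t'$ through $t$ by subtraction-free rational functions.
Their tropicalization $y\mapsto y'$ in $(\min,+)$ is the transition map between string parametrizations (\cite[Section 5]{BZ}, see also \cite[Section 2]{MG}).
The coordinates in (N1) are string coordinates composed with the Kashiwara involution \cite[Section 2.4]{NZ}.
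So $y\mapsto y'$ is a homeomorphism of $\Delta_\ii$ onto $\Delta_{\ii'}$ that identifies the crystals.
Put $h=y'_{k+1}+\ldots+y'_d$.

We first check that $t'_{k+1}\cdots t'_d$ is the restriction of a regular function $H$ on the closed subvariety $U\bar w_0U$.
Write $g\in U\bar w_0U$ uniquely as $n_1\bar w_0n_2$ with $n_1,n_2\in U$.
Let $\sigma_1$ and $\sigma_2$ be the products of the $\bar s_i$ over the first $k$ and the last $d-k$ letters of $\ii'$.
Let $\xi$ be a highest vector of weight $\rho$, and let $H(g)$ be the coefficient of $\xi$ in $n_2^{-1}\sigma_2^{-1}\xi$.
Split $g_{\ii'}(t')=g'g''$ after the $k$-th factor.
Then
$$g''n_2^{-1}\sigma_2^{-1}=(g')^{-1}n_1\sigma_1\in U\sigma_2U\sigma_2^{-1}\cap U\sigma_1^{-1}U\sigma_1=U,$$
where the last equality holds because $\ii'$ is reduced.
Hence, $n_2^{-1}\sigma_2^{-1}\xi=(g'')^{-1}\xi$, and $H=t'_{k+1}\cdots t'_d$.

If we substitute for $t$ Laurent series in $\epsilon$ with orders $y$ and positive leading coefficients, then $H(g_\ii(t))$ has order $h(y)$.
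But $H(g_\ii(t))$ is a Laurent polynomial in $t$.
Taking generic leading coefficients, we see that $h$ is the minimum of the linear functions given by its exponents.
These are nonnegative on $\Delta_\ii$, so $\SS_w$ is a union of faces containing $0$.
By (N2) for $\ii'$, it has the required lattice points and is homeomorphic to a convex polytope of dimension $k$.
Therefore its maximal faces have dimension $k$.

To prove (ii), we may assume that $y$ is integral.
Put $t_s=\epsilon^{y_s}$.
For $j\ne i$ we have
$$u_i(s)g_i(t)=g_i\Big(\frac t{1+st}\Big)u_i\Big(\frac{st^2}{1+st}\Big),\qquad u_i(s)g_j(t)=g_j(t)u_i(st^{c_{ij}}).$$
Move $u_i(s)$ through the segment of $g_\ii(t)$ from the $a$-th to the $a'$-th factor of color $i$.
By the hypothesis on $y$, the quantity $1/(st)$ grows by $1$ from one such factor to the next.
Put $N=a'-a+1$, and choose $s$ so that its initial value is $Nz/(1-z)$.
Then the parameter of the $(a+e)$-th factor gets multiplied by
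$$\frac{e+(N-e)z}{e+1+(N-e-1)z},\qquad 0\le e<N.$$
The incoming and the outgoing values of $s$ are monomials in $\epsilon$ times $(1-z)/z$ and $1-z$, respectively.
So the new product is obtained from $g_\ii(t)$ by inserting two factors from $U$ that are Laurent polynomials in $z$ and $\epsilon$.
The value of $H$ on it is thus a Laurent polynomial in $z$ and $\epsilon$.
Substitute $z=c\epsilon^\tau$ with generic $c>0$ and rational $\tau$.
The new parameters have orders $y(\tau)$, so $h(y(\tau))$ is a minimum of affine functions of $\tau$.
\end{proof}

\begin{prop}\label{p.suff}
Assume (c), and let $S_w$ be the set of maximal faces in $\SS_w$.
If $s_iw>w$, then $M_i(S_w)=S_{s_iw}$.
In particular, (a) holds.
\end{prop}
\begin{proof}
By Proposition \ref{p.flag}, $P=\Delta_\ii$.
Let $\Pi$ be an $i$-box through a rational point in the relative interior of a face containing $0$.
Its first side is nondegenerate, since this is so at $0$.
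The set $\SS_w\cap\Pi$ is a union of faces of $\Pi$.
Apply Lemma \ref{l.concave}(ii) to two consecutive nondegenerate sides $a$, $a'$ and to a point with $x_a=\mu_a$, $x_{a'}=\nu_{a'}$.
Its hypothesis holds by \eqref{e.int}.
We get that if a face in $\SS_w\cap\Pi$ has letters $\mu*$, $\mu\nu$ or $*\nu$ at these sides, then all three faces lie in $\SS_w$.

Let $E$ be a maximal face in $\SS_w\cap\Pi$.
By the above, its pattern has no segment $\mu\nu$.
It does not start with $\nu$, because $E$ is cut out by a face of $P$ containing $0$, and the facet $x_1=\nu_1$ does not contain $0$.
So the pattern consists of blocks $\mu\ldots\mu*\nu\ldots\nu$ followed by the tail.
Let $R(E)$ be the product of the broken lines of these blocks and of the vertex $\mu\ldots\mu$ of the tail.
Then $R(E)\subset\SS_w$.
Let $R^+(E)$ be obtained by replacing this vertex with the broken line of the tail.
By Remark \ref{r.tensor}, the $i$-strings that meet $R(E)$ fill out exactly $R^+(E)$, in every dilate in which $\Pi$ is a lattice box.
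If the tail is nonempty, $R^+(E)$ is the union of the faces in $M(E')$ as $E'$ runs over the maximal faces in $R(E)$.

Let $\G\in S_w$, and take $\Pi$ through a point of $\G^\circ$.
Then $E=\G\cap\Pi$ is maximal in $\SS_w\cap\Pi$, and $R^+(E)\subset\SS_{s_iw}$ by (N2).
So all faces in $M_i(\G)$ lie in $\SS_{s_iw}$.
They have dimension $\ell(w)+1$ by Lemma \ref{l.faces}, and hence belong to $S_{s_iw}$.

Conversely, let $\G'\in S_{s_iw}$, and take $\Pi$ through a rational point $x$ in its relative interior.
By (N2), $x\in R^+(E)$ for some maximal $E$.
The tail of $E$ is nonempty, since $x\notin\SS_w$.
Hence, $\G'$ is contained in a face from $M_i(\G)$ for some face $\G\subset\SS_w$.
Comparing dimensions, we get $\G\in S_w$ and $\G'\in M_i(\G)$.
\end{proof}

\begin{remark}
Conditions (3) and (4) of \cite[Theorem 3.4]{K} now come out as consequences.
Indeed, every face in $S_w$ is contained in a face from $S_{s_iw}=M_i(S_w)$, and $\pi_i(\SS_w)=\pi_i(\SS_{s_iw})$.
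\end{remark}

\section{Reconstruction of the polytope}\label{s.rigid}
We now prove the necessity of interlacing.

\begin{prop}\label{p.rigid}
If (a) holds, then $P$ is interlaced with respect to an alternating reduced word for $w_0$.
\end{prop}

The word will be read off from the faces of $P$ of rank two.
The main point is that mitosis along this word never produces more than one face.

\subsection{Alternating words}
Let $\ii$ be an alternating reduced word for $w_0$ with orientation $Q_0$.
The letter $i_t$ is a source of $Q_{t-1}$, and we obtain $Q_t$ by reversing the arrows at $i_t$.
Fix a $W$-invariant inner product $\langle\cdot,\cdot\rangle$.
Define a skew form $\omega_t$ by $\omega_t(\a_i,\a_j)=-\langle\a_i,\a_j\rangle$ if $i\to j$ in $Q_t$, and by zero on nonadjacent pairs.
By \cite[Proposition 1.1, Lemma 3.2]{S}, where the opposite sign is used,
\begin{equation}\label{e.omega}
\omega_t(w_t\theta,w_t\theta')=\omega_0(\theta,\theta'),\qquad \omega_0(\beta_s,\beta_{s'})\ge0\ \mbox{ for }s<s'.
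\end{equation}
A positive root $\theta$ is {\em inverted} at time $t$ if $w_t^{-1}\theta<0$.
Then $w_t^{-1}\theta=-\beta_s$ with $s\le t$, and otherwise $w_t^{-1}\theta=\beta_s$ with $s>t$.
So for positive roots,
\begin{equation}\label{e.inv}
\omega_t(\theta',\theta)\ge0\quad\mbox{if $\theta$ is inverted at time $t$ and $\theta'$ is not.}
\end{equation}

\begin{lem}\label{l.descents}
Let $t_1<t_2<\ldots$ be the positions of two adjacent colors $i$, $j$, and consider $t_q$ with $q\ge m_{ij}$.
There is an initial set $A\subset\{1,\ldots,t_q\}$ that contains $t_{q-1}$ and whose element $u$ satisfies $s_iu<u$ and $s_ju<u$.
\end{lem}
\begin{proof}
Let $\Phi$ be the set of the $m_{ij}$ positive roots spanned by $\a_i$, $\a_j$.
Let $N(t)$ be the number of positions $t_s\le t$ plus the number of roots in $\Phi$ that are not inverted at time $t$.
Then $N(0)=m_{ij}$, and $N$ can change only at a letter $h\ne i,j$ adjacent to one of the two colors.

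We claim that $N$ grows by at most $2$ at such a letter.
Say $h$ is adjacent to $j$.
Then $s_h$ fixes $\a_i$, so the claim is clear for $m_{ij}=3$.
For $m_{ij}=6$ there is no such $h$.
Let $m_{ij}=4$, and suppose that $N$ grows by $3$.
Just before the letter $h$, the roots $\a_j$ and $s_i\a_j=\a_j+\kappa\a_i$ are then inverted, while $\a_j+\a_h$ and $\a_j+\a_h+\kappa\a_i$ are not.
By \eqref{e.inv}, both numbers $\omega(\a_h,\a_j)\pm\kappa\,\omega(\a_j,\a_i)$ are nonnegative, where $\omega$ is the current form.
This is impossible, because the second term is twice as large as the first in absolute value.

Take the least $t$ with $N(t)\ge q-1$.
Then $t\le t_{q-1}$ and $N(t)\le q$.
Put $A=\{1,\ldots,t\}\cup\{t_1,\ldots,t_{N(t)}\}$.
If exactly one of $\a_i$, $\a_j$ is inverted at time $t$, then by \eqref{e.inv} the other color comes next.
Hence, in all cases the letters of $A$ after position $t$ raise $w_t$ step by step to the longest element of the coset $\langle s_i,s_j\rangle w_t$.
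\end{proof}

\subsection{Extremal vertices and orientation}
Assume (a) until the end of this section.
The reflection of every $i$-box in its center is a bijection of $P$ (for Gelfand--Zetlin polytopes, these are the involutions of \cite{KB}).
Since $P$ is balanced, it acts on weights by $s_i$.
Therefore $P$ has exactly one point $\bar v_w$ of weight $w\l$, and $\bar v_w$, $\bar v_{s_iw}$ differ only in color $i$.
Also, $\wt(P)\subset w(\l-\sum_j\R_{\ge0}\a_j)$ for all $w$.
It follows that if $s_iw>w$, then $\bar v_w$ is the vertex $\mu$ of its $i$-box, and $\bar v_{s_iw}$ is the vertex $\nu$.

Let $m$ be large.
The weight $m\l-\a_i$ has multiplicity one, so $\Pi^i(0)$ is a segment.
Let $e_i$ be the basis vector along it.
Let $j$ be adjacent to $i$.
Over this segment, all $\mu^j_a$ vanish and $\sum_a\nu^j_a$ is affine, so all $\nu^j_a$ are affine.
Call the arrow $i\to j$ {\em allowed} if only one of them is nonzero.

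At least one of $i\to j$, $j\to i$ is allowed.
Indeed, the vertex $\nu$ of the $j$-box of $mP$ through $e_i$ is the only point of weight $s_j(m\l-\a_i)$, so it is a lattice point.
If $i\to j$ is not allowed, then $mP$ contains $e_i+e'$ for a basis vector $e'\ne e_j$ of color $j$.
If neither arrow were allowed, then together with $e_i+e_j$ we would get three lattice points of weight $m\l-\a_i-\a_j$, whose multiplicity is two.

Fix an orientation with allowed arrows, and any alternating reduced word $\ii$ for $w_0$ with this orientation.

\subsection{Induction step}
We construct distinct coordinates $y_1,y_2,\ldots$ of colors $i_1,i_2,\ldots$, those of the same color in increasing order.
Let $F_t$ be the intersection of $P$ with the subspace with coordinates $y_1,\ldots,y_t$.
We require that
\begin{itemize}
\item $F_t=\Delta_t$, and it is interlaced;
\item $M_{i_t}(F_{t-1})=\{F_t\}$, and $F_t$ contains the whole $i_t$-box of each of its points.
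\end{itemize}
After $d$ steps all coordinates are used, so the labeling is the standard one, and Proposition \ref{p.rigid} follows.

Suppose that this is done for $t\le k$.
Put $i=i_{k+1}$, and let $n$ be the number of coordinates of color $i$ among $y_1,\ldots,y_k$.
Call the other coordinates $x_l$ of color $i$ {\em new}.
Over $F_k$, they give sides $[0,\nu_l]$.
By balancing and interlacing, the sum $\delta$ of the new $\nu_l$ is the upper bound for $y_{k+1}$ in \eqref{e.extend}.

\begin{lem}\label{l.zero}
If a new $\nu_l$ is affine on $F_k$ and vanishes at $0$, then it vanishes on $F_k$.
\end{lem}

Let us first finish the induction.
The tail of $F_k$ is nonempty by (a), and we claim that it has only one side.
If $n=0$, then $\delta$ is affine.
So all $\nu_l$ are affine, and all but one vanish at $0$.
If $n>0$, all new $\nu_l$ vanish at $0$.
Consider the face in $M_i(F_k)$ given by the edge $*\nu\ldots\nu$ of the tail.
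Since $M_i$ is defined on $F_k$, this convex set projects onto a set containing $\pi_i(F_k)$.
It satisfies $x_l=\nu_l$ for all sides of the tail but the first, so these $\nu_l$ are affine on $F_k$.
In both cases, the claim follows from Lemma \ref{l.zero}.

Let $y_{k+1}$ be the coordinate of the tail.
Then $M_i(F_k)=\{F_{k+1}\}$.
At the center of an $i$-box of $F_{k+1}$, the function $(\wt,\a_i^\vee)$ equals the sum of the remaining new $\nu_l$.
Its average over $F_{k+1}$ is zero, since the characters $\chi_{w_{k+1}}(m\l)$ are $s_i$-invariant.
So these $\nu_l$ vanish on $F_{k+1}$.
Thus $F_{k+1}$ contains whole $i$-boxes, and it contains $\Delta_{k+1}$ by \eqref{e.extend}.
By (a) and (N2), the two polytopes have the same volume, so they are equal.
Lemma \ref{l.extend} completes the step.

\begin{proof}[Proof of Lemma \ref{l.zero}]
Regard $\nu_l$ as a linear function of $y_1,\ldots,y_k$.
It does not involve color $i$, and it vanishes on $F_t$ if $i_t=i$, $t\le k$.
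So it involves only positions after the last letter $i$, and hence at most one position of each adjacent color.
Note that $\bar v_u=v_u\in F_k$ for $u\le w_k$.
Consider the coefficient at a position $t$ of color $j$.

Let $j$ be not adjacent to $i$.
For any $u$, we have $\nu_l(\bar v_u)=x_l(\bar v_{u^+})$, where $u^+$ is the longer of $u$, $s_iu$.
Since $(s_ju)^+=s_ju^+$, we get $\nu_l(v_{w_t})=\nu_l(v_{w_{t-1}})$.
By Lemma \ref{l.vertex}, the coefficient is zero.

Let $j$ be adjacent to $i$.
In the notation of Lemma \ref{l.descents}, $k+1=t_q$ and $t=t_{q-1}$.
If $q=2$, the coefficient is zero because $j\to i$ is allowed.
Let $q\ge m_{ij}$, and take $u$ from Lemma \ref{l.descents}.
Both $u$ and $s_ju$ are at most $w_{k+1}$ and are shortened by $s_i$.
Hence, $s_iu$ and $s_is_ju$ are at most $w_k$, and
$$\nu_l(v_{s_iu})=x_l(\bar v_u)=x_l(\bar v_{s_ju})=\nu_l(v_{s_is_ju}).$$
Outside color $i$, the vector $v_{s_iu}-v_{s_is_ju}$ agrees with $v_u-v_{s_ju}$.
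The latter is supported on color $j$, and its $t$-th coordinate is nonzero by Lemma \ref{l.vertex}.
So the coefficient is zero again.
The remaining case $3\le q<m_{ij}$ is treated in the next subsection.
\end{proof}

\subsection{Multiple bonds}
Let $3\le q<m_{ij}$.
We use the notation of (N3), and put $K_s=K\cap\R^s$.
For $s<q$, let $\Phi_s$ be the face of $F_k$ supported on $z_1,\ldots,z_s$.
Its cone at $0$ is $K_s$.
By the induction hypothesis, mitosis along the colors of $z_1,\ldots,z_{q-1}$ produces the single faces $\Phi_1,\ldots,\Phi_{q-1}$.
On $\Phi_{q-1}$ near $0$, we have $\delta=\kappa_qz_{q-1}$.
By concavity, the upper ends of the new sides have there the form $\theta_az_{q-1}$, where $\theta_a\ge0$ and $\sum\theta_a=\kappa_q$.
We must show that $\theta_l=0$.

First, $\theta_l\ne\kappa_q$.
Let $v$ and $v'$ be the points of Lemma \ref{l.vertex} for $\{t_1,\ldots,t_{q-1}\}$ and $\{t_1,\ldots,t_q\}$.
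The coordinates of $v'$ are positive and satisfy $z_s=c_sz_{s-1}-z_{s-2}$, where $-c_s$ is the relevant Cartan integer.
Since $\kappa_3=c_3$ and $\kappa_s=c_s-1/\kappa_{s-1}$, induction gives $z_s<\kappa_sz_{s-1}$ at $v'$.
As $\nu_l$ is linear,
$$\theta_lz_{q-1}(v)=\nu_l(v)\le(\wt v,\a_i^\vee)=z_q(v')<\kappa_qz_{q-1}(v).$$

It is now enough to show that only one $\theta_a$ is positive.
Suppose the contrary.
Consider the face of $P$ supported on $z_1,\ldots,z_{q-1}$ and the new $x_a$ with $\theta_a>0$.
Its cone at $0$ is
$$C=\{z\in K_{q-1},\ 0\le x_a\le\theta_az_{q-1}\}.$$
Indeed, it contains $C$, and each inequality of $C$ either says that a coordinate is nonnegative, or bounds the $i$-boxes over an open set and so defines a facet.
Let $C'\subset C$ be the union of the cones of the faces in $M_i(\Phi_{q-1})$.
Its fibers over $K_{q-1}$ are broken lines.
Hence, putting $z_q=\sum x_a$ gives an injection $C'\cap\Z^d\to K_q\cap\Z^q$ that preserves $p$.
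By (a) for large $m$, it is a bijection.

If $\kappa_qz_{q-1}$ is an integer, then the point with $z_q=\kappa_qz_{q-1}$ must have a preimage.
So all $x_a$ in question belong to the tail, and all $\theta_az_{q-1}$ are integers for such $z_{q-1}$.
Let $\theta$ be the last positive $\theta_a$.
If $\theta\notin\Z$, take a large $z_{q-1}$ with $\theta z_{q-1}\notin\Z$.
Then $z_q=\lceil\theta z_{q-1}\rceil$ has no preimage.
Therefore $\kappa_q>\theta\ge1$, and we are in one of the following cases.
$$
\begin{array}{|c|c|c|c|c|}
\hline
q&\kappa_q&z\in K_{q-1}&\sigma(z)&\mbox{lower bound for }\sigma\mbox{ if }z_{q+1}\ge1\\
\hline
3&2\mbox{ or }3&(0,1)&1&2\\
4&2&(0,1,1)&1&2\\
5&3/2&(0,1,3,2)&3&4\\
\hline
\end{array}
$$
Here $\sigma$ is the sum of the coordinates of color $j$.
The last column refers to lattice points of $K$ and follows from (N3).
For instance, in the last row, $z_6\ge1$ forces $z_5\ge3$, $z_4\ge2$ and $z_2\ge1$.

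Take $z$ from the table, set the first $x_a$ equal to $1$, and the others equal to $0$.
Since $\kappa_qz_{q-1}\in\Z$, we get a lattice point of $C\setminus C'$.
By the last two columns, all lattice points of $K$ with the same value of $p$ lie in $K_q$.
So $C'$ already accounts for the full multiplicity of this weight in $V_{m\l}$, and $mP$ has too many lattice points.
This contradiction completes the proofs of Lemma \ref{l.zero} and Proposition \ref{p.rigid}. \qed

\begin{remark}\label{r.orient}
We have shown that $P=\Delta_\ii$ for every alternating word with allowed arrows.
If $i\to j$ in such a word, then $j\to i$ is not allowed, by (N3).
So $P$ and the orientation determine each other.
\end{remark}

\section{Combinatorics of facets and open questions}\label{s.comb}
Let $\ii$ be an alternating reduced word for $w_0$.
The following statement completes the proof of Theorem \ref{t.main}.

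\begin{prop}\label{p.thin}
A $\l$-balanced parapolytope interlaced with respect to $\ii$ exists if and only if $\ii$ is thin.
\end{prop}

The {\em type} of an affine function with coefficients $\phi_t$ at $y_t$ is the coweight $\sum\phi_t\varpi_{i_t}^\vee$.
Since $\ii$ is alternating, $b^i_a$ has type $\a_i^\vee$ for $0<a<d_i$.
So an $i$-move acts on types by $s_i$, and it preserves the constant term.
The type of $-b^i_0$ is
$$\g_i=-\varpi_i^\vee-\sum_{j\to i}c_{ij}\varpi_j^\vee.$$
Define $i^*$ by $w_0\a_i=-\a_{i^*}$.
By \eqref{e.omega}, the final orientation $Q_d$ is the image of $Q_0$ under $i\mapsto i^*$.
Note also that an orbit is thin if and only if none of its elements is negative on two adjacent simple roots (apply the longest element of the dihedral subgroup).

\subsection{Obstruction}
Suppose that the polytope exists.
It is full-dimensional by Proposition \ref{p.flag}.
If $i$ is a sink, then $\g_i=s_i\varpi_i^\vee$.
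By (F1), a facet with a nonzero constant term has a forward move at each positive coefficient.
Starting from $-b^i_0$, we thus get such facets of all types in $W\varpi_i^\vee$ other than $\varpi_i^\vee$.
Suppose that one of them has positive coefficients at two coordinates of adjacent colors.
The forward move at the later coordinate creates a second coordinate of the color of the earlier one.
This contradicts sparseness, so $i$ is thin.

If $i$ is a source, then $j=i^*$ is a source of $Q_d$, and the facet $b^j_{d_j}$ has type $-s_j\varpi_j^\vee$.
A facet with zero constant term has a backward move at each negative coefficient.
The same argument with backward moves shows that $j$, and hence $i$, is thin.

\subsection{Construction}
Let $\ii$ be thin.
We generate the inequalities by moves, following the method of \cite{NZ,N99}.

\smallskip
{\em Step 1: every $\g_i$ lies in a thin orbit of a fundamental coweight.}
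This is clear for sources and sinks.
By the list of thin orientations in the proof of Corollary \ref{c.count}, any other node $i$ has a neighbor $j$ with two properties.
It is the only incoming or the only outgoing neighbor of $i$, and the branch $i,j,\ldots$ is a path with simple bonds that ends at a leaf $h$.
Then $-\g_i$ or $s_i\g_i$ is equal to $\varpi_i^\vee-\varpi_j^\vee\in W\varpi_h^\vee$.

\smallskip
{\em Step 2: the family of $-b^i_0$.}
Let $O$ consist of the coweights obtained from $\g_i$ by steps $\g\mapsto s_h\g$ with $(\a_h,\g)>0$.
If $\g\in O\setminus\{\g_i\}$ and $(\a_j,\g)<0$, then $s_j\g\in O$.
Indeed, let $\g=s_h\g'$ be the last step, with $h\ne j$.
By thinness, $h$ and $j$ are not adjacent, so $(\a_j,\g')<0$ and $\g'\ne\g_i$.
By induction $s_j\g'\in O$, and $s_j\g=s_hs_j\g'$.

By induction on the height of $\g_i-\g$, we construct sparse functions $\phi_\g$ of types $\g\in O$ with the following properties.
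We have $\phi_{\g_i}=-b^i_0$.
If $\g\ne\g_i$ and $(\a_h,\g)<0$, then $\phi_\g$ is the forward $h$-move of $\phi_{s_h\g}$.
No $\phi_\g$ has a positive coefficient at a last coordinate $x^j_{d_j}$.

The second property defines $\phi_\g$.
The choice of $h$ does not matter, since two such colors are nonadjacent and their moves commute.
Sparseness has to be checked only for a color $j$ adjacent to $h$.
Undo moves of colors $h$, $j$ as long as possible.
We arrive either at $\g_i$ or, by thinness, at a type that is positive on one of $\a_h$, $\a_j$ and zero on the other.
In both cases, the terms of colors $h$, $j$ have the form $Az_s-Bz_{s+1}$ with $A>0$, $B\ge0$, where $z_1,z_2,\ldots$ are the coordinates of these colors.
A forward move takes this expression to $A'z_{s+1}-Az_{s+2}$.
So it stays sparse all the way back to $\phi_\g$.

Next, $\phi_\g\ge0$ on $\B(\l)$.
Indeed, $\phi_\g(0)=\l_i$.
Suppose that $\tilde f_j$ increases the coordinate $x^j_a$ of a point $x$, and that $\phi_\g$ has a coefficient $-\kappa<0$ there.
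Then $b^j_{a-1}(x)\le-1$ by (N1).
The function $\phi_\g+\kappa b^j_{a-1}$ is either $\phi_{s_j\g}$ or zero, so $\phi_\g(x)\ge\kappa$ and $\phi_\g(\tilde f_jx)\ge0$.
By Lemma \ref{l.vertex}, $\phi_\g(v_{w_0})=0$, and $\tilde e_j$ decreases the coordinate $x^j_{d_j}$ of $v_{w_0}$.
This proves the third property.

The family $\{\phi_\g\}$ is closed under moves, and only $-b^i_0$ has a negative coefficient at a first coordinate.

\smallskip
{\em Step 3: the family of $b^i_{d_i}$.}
The reversed word is thin, since its orientation is opposite to $Q_d$.
Apply Step 2 to it, drop the constant terms and change signs.
We get a family of sparse linear functions that contains $b^i_{d_i}$ and is closed under moves.
None of them has a negative coefficient at a first coordinate, and only $b^i_{d_i}$ has a positive coefficient at a last one.
Call the members of these families {\em cone functions}.

Let $P$ be the set on which all functions from Steps 2 and 3 are nonnegative.
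It contains $0$, and its sections are boxes that satisfy \eqref{e.int} for $0\le a\le d_i$, as in (F2).
It remains to prove that $P$ lies in the positive octant.
Then $P$ is also bounded, because $x_{a+1}\le L_a$.

\smallskip
{\em Step 4: positivity.}
Put $\xi=v_{w_0}$, so that $\xi_t=(\l,\beta_t^\vee)>0$.
By Lemma \ref{l.vertex}, all functions in the family of $b^i_{d_i}$ take at $\xi$ the value $-(w_0\l,\a_i^\vee)=\l_{i^*}>0$.
Backward moves lead to a member of dominant type, which by Step 1 is a coordinate $y_t$.
As the family does not depend on $\l$, we get $\beta_t=\a_{i^*}$.
Thus $y_t$ is a cone function whenever $\beta_t$ is simple.

We claim that every coordinate $y_l=x^j_a$ has a positive coefficient in some cone function.
We may assume that $a<d_j$.
The weight $\eta=w_l^{-1}\varpi_j$ is not dominant, so $(\eta,\beta_t^\vee)<0$ for some simple root $\beta_t$, and necessarily $t\le l$.
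Define a point $\zeta$ by $\zeta_s=-(\eta,\beta_s^\vee)$ for $s\le l$, and $\zeta_s=0$ for $s>l$.
For $s\le l$ we have
$$\zeta_s=(w_s\eta,\a_{i_s}^\vee),\qquad w_s\eta=\varpi_j-\sum_{s'>s}\zeta_{s'}\a_{i_{s'}}.$$
Hence, $\zeta_s+\sum_{s'>s}c_{i_s,i_{s'}}\zeta_{s'}$ equals $1$ if $s\le l$ and $i_s=j$, and $0$ otherwise.
So all $b^h_c$ with $c\ge1$ vanish at $\zeta$, except for $b^j_a$.
But $\zeta_t>0$.
Therefore the moves that lead from some $b^i_{d_i}$ to $y_t$ must use $b^j_a$, and the claim follows.

Take such a function and apply forward moves at its other positive coefficients as long as possible.
By thinness, these moves do not change the term with $y_l$.
We obtain a cone function $\phi_l$ whose only positive coefficient is at $y_l$.
Suppose that $y\in P$ has a negative coordinate.
Choose $\tau>0$ and $l$ so that $y+\tau\xi$ lies in the positive octant and its $l$-th coordinate is zero.
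Then $\phi_l(y)\le-\tau\phi_l(\xi)<0$, a contradiction.
This proves Proposition \ref{p.thin}. \qed

\begin{example}
For $SL_4$ and $\ii=(2,1,3,2,1,3)$, Step 2 gives
$$\l_2-y_1;\qquad \l_1+y_1-y_2\ \to\ \l_1+y_3-y_4\ \to\ \l_1-y_6;$$
$$\l_3+y_1-y_3\ \to\ \l_3+y_2-y_4\ \to\ \l_3-y_5.$$
The cone functions are $y_5$, $y_6$ and
$$y_1\ \to\ y_2+y_3-y_4\ \to\ \{y_3-y_5,\ y_2-y_6\}\ \to\ y_4-y_5-y_6.$$
Seven facets meet at $0$.
So this vertex is not simple, in contrast with the lowest vertex of a Gelfand--Zetlin polytope.
\end{example}

\subsection{Open questions}
The proof of Proposition \ref{p.rigid} uses condition (a) along initial segments of an alternating word that depends on $P$, and along words in two letters.
It does not exclude a polytope outside our list on which mitosis gives Demazure characters only along some other reduced words, for instance, along the subwords of one fixed word as in \cite{K}.
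We do not know whether such a polytope exists.

One may also ask whether the Weyl character alone forces the answer.
Let $P\subset\R^d$ be a $\l$-balanced parapolytope such that $mP$ yields the character of $V_{m\l}$ for all $m$.
Does $P$ become one of the polytopes of Theorem \ref{t.main} after a permutation of the coordinates within each color?

\end{document}
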